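\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}[section]
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof. }}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Pk}{Pk}
\DeclareMathOperator{\Val}{Val}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf On Descent Sets and Peak Sets of Pattern Avoiding Permutations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Write $A_n(\sigma)$ for the set of up-down permutations of length $n$ avoiding $\sigma$. Chen, Chen and Zhou proved that $|A_{2n+1}(1243)|=|A_{2n+1}(2143)|$ and $|A_{2n}(4312)|=|A_{2n}(1234)|$. We extend both relations to patterns of any length and to permutations with any given peak set, while also prescribing the peaks or the valleys of the inverse. The main step is to show that the descent sets of $\pi$ and $\pi^{-1}$ over permutations avoiding $12\cdots k(k+m+1)\cdots(k+1)$ have the same joint distribution as the ascent sets of $\pi$ and $\pi^{-1}$ over permutations avoiding $(k+1)\cdots 21(k+2)\cdots(k+m+1)$. This proves, for all $k$ and $m$, a conjecture of Dokos, Dwyer, Johnson, Sagan and Selsor on the major index, of which Yan, Ge and Zhang had settled the case $m=1$. We also obtain identities for doubly alternating permutations.
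\end{abstract}

\section{Introduction}

This paper strengthens two theorems of Chen, Chen and Zhou \cite{CCZ} on pattern avoiding alternating permutations, and in doing so proves a conjecture of Dokos, Dwyer, Johnson, Sagan and Selsor \cite{DDJSS}.

Let us fix the notation. We write $S_n$ for the set of permutations of $[n]=\{1,\ldots,n\}$. A permutation \emph{avoids} $\sigma$ if none of its subsequences is in the same relative order as $\sigma$. It is \emph{alternating} if $\pi_1<\pi_2>\pi_3<\cdots$, and \emph{doubly alternating} if both $\pi$ and $\pi^{-1}$ are alternating. The $\sigma$-avoiding permutations of $[n]$ form the set $S_n(\sigma)$, and the alternating and doubly alternating ones form the subsets $A_n(\sigma)$ and $DA_n(\sigma)$. The complement and the reverse complement of $\pi\in S_n$ are given by $\pi^c_i=n+1-\pi_i$ and $\pi^{rc}_i=n+1-\pi_{n+1-i}$.

Put $I_k=12\cdots k$ and $J_k=k\cdots21$. The pattern $\sigma\oplus\tau$ consists of a copy of $\sigma$ followed by a copy of $\tau$ on larger values, and $\sigma\ominus\tau$ consists of a copy of $\sigma$ followed by a copy of $\tau$ on smaller values. Thus $1243=I_2\oplus J_2$ and $4312=J_2\ominus I_2$.

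With the conventions $\pi_0=n+1$ and $\pi_{n+1}=0$, the descent set, the peak set and the valley set of $\pi\in S_n$ are
\begin{align*}
\Des(\pi)&=\{i\in[n-1]\,|\,\pi_i>\pi_{i+1}\},\\
\Pk(\pi)&=\{i\in[n]\,|\,\pi_{i-1}<\pi_i>\pi_{i+1}\},\\
\Val(\pi)&=\{i\in[n]\,|\,\pi_{i-1}>\pi_i<\pi_{i+1}\}.
\end{align*}
So $n$ may be a peak and $1$ may be a valley, and $\pi$ is alternating exactly when $\Pk(\pi)$ consists of the even numbers in $[n]$. The major index of $\pi$ is the sum of its descents.

Lewis \cite{Lewis} conjectured a number of equalities among the numbers $|A_n(\sigma)|$ for $\sigma\in S_4$. After the work of B\'ona \cite{Bona} and of Xu and Yan \cite{XY}, two of them remained, and these were proved in \cite{CCZ} by means of generating trees:
\begin{align}
|A_{2n+1}(1243)|&=|A_{2n+1}(2143)|,\label{old1}\\
|A_{2n}(4312)|&=|A_{2n}(1234)|.\label{old2}
\end{align}

Both relations have since been generalized. Let $\tau$ be a nonempty pattern. The equality $|A_n(I_k\oplus\tau)|=|A_n(J_k\oplus\tau)|$, which contains (\ref{old1}), was proved by Gowravaram and Jagadeesan \cite{GJ} for $k\leq3$ and by Yan \cite{Yan} for all $k$. Zhou and Yan \cite{ZY} then showed that the peak set is equidistributed over $S_n(I_k\oplus\tau)$ and $S_n(J_k\oplus\tau)$. For doubly alternating permutations, the case $k=2$ is due to Ouchterlony \cite{Ouch}.

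Relation (\ref{old2}) is of a different kind, since it compares a $\ominus$-sum with a $\oplus$-sum. Yan, Ge and Zhang \cite{YGZ} constructed a bijection between $S_n(I_k\oplus J_2)$ and $S_n(I_{k+1}\ominus J_1)$ that preserves the descent set. For $k=2$, after taking complements, it reduces (\ref{old2}) to the equality $|A_{2n}(3214)|=|A_{2n}(1234)|$ mentioned above. Their theorem is a strong form of the case $m=1$ of the following conjecture from \cite{DDJSS}; see also \cite[Conjecture 1.1]{YGZ}.

\begin{conj}\label{conj}
For all $k,m,n\geq1$, the major index has the same distribution over $S_n(I_k\oplus J_{m+1})$ and $S_n(I_{k+1}\ominus J_m)$.
\end{conj}

The case $k=1$ follows from \cite{YGZ} by symmetry. To our knowledge, all cases with $k,m\geq2$ have remained open, the first being the pair $12543$ and $34521$.

In this paper we prove a stronger statement, which also keeps track of the inverse permutation. Define
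\begin{align*}
d_n(\sigma;D,E)&=|\{\pi\in S_n(\sigma)\,|\,\Des(\pi)=D,\ \Des(\pi^{-1})=E\}|,\\
p_n(\sigma;P,Q)&=|\{\pi\in S_n(\sigma)\,|\,\Pk(\pi)=P,\ \Pk(\pi^{-1})=Q\}|,\\
v_n(\sigma;P,Q)&=|\{\pi\in S_n(\sigma)\,|\,\Pk(\pi)=P,\ \Val(\pi^{-1})=Q\}|,
\end{align*}
and write $\overline D=[n-1]\setminus D$. Our main result is that for all $k,m\geq1$ and all $D,E\subseteq[n-1]$,
\begin{equation}\label{new0}
d_n(I_k\oplus J_{m+1};D,E)=d_n(J_{k+1}\oplus I_m;\overline D,\overline E).
\end{equation}
The same holds for involutions. Since $(J_{k+1}\oplus I_m)^c=I_{k+1}\ominus J_m$, Conjecture \ref{conj} follows, with the whole descent set in place of the major index.

We then show that for all $k,m\geq1$, all nonempty $\tau$ and all $P,Q\subseteq[n]$,
\begin{align}
p_n(I_k\oplus\tau;P,Q)&=p_n(J_k\oplus\tau;P,Q),\label{new1}\\
v_n(J_k\ominus I_{m+1};P,Q)&=v_n(I_{k+m+1};P,Q).\label{new2}
\end{align}
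Relations (\ref{old1}) and (\ref{old2}) are recovered by taking $k=2$, $\tau=21$ and $m=1$, letting $P$ be the set of even positions, and summing over $Q$. Apart from our convention at position $n$, the sum of (\ref{new1}) over $Q$ is the theorem of Zhou and Yan, and we prove (\ref{new1}) by applying their method to positions and values at once. Relation (\ref{new2}) depends on (\ref{new0}).

Control of the inverse gives access to doubly alternating permutations. Ouchterlony \cite{Ouch} proved that $|DA_{2n}(1234)|=|S_n(1234)|$, and recorded conjectures of Guibert on other patterns leading to the same numbers \cite[Paper 1, Conjecture 7.1]{Ouch}. We prove that for $\sigma\in\{1432,2341,3421,4312\}$,
\begin{equation}\label{new3}
|DA_{2n}(\sigma)|=|DA_{2n+1}(1243)|=|DA_{2n+1}(1432)|=|S_n(1234)|.
\end{equation}

To prove (\ref{new0}), we encode permutations by matrices of nonnegative integers with given row and column sums. Each of the two patterns is then converted into the same forbidden configuration, namely a chain that increases weakly for $k$ steps and then strictly for $m$ steps. One conversion takes place in the northeast part of the matrix and the other in the southwest part. Inclusion-exclusion finishes the proof.

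The sections are arranged as follows. Section \ref{sec:growth} collects the known facts about growth diagrams that we need. Section \ref{sec:des} proves (\ref{new0}) and Conjecture \ref{conj}. Section \ref{sec:peak} proves (\ref{new1}) and (\ref{new2}), and Section \ref{sec:da} treats doubly alternating permutations.

\section{Growth diagrams for Ferrers shapes}\label{sec:growth}

This section prepares two lemmas. The first exchanges increasing and decreasing chains in a Ferrers shape, and the second produces shapes in which the exchange can be made.

The \emph{cell} $(i,j)$ is the unit square with upper right corner $(i,j)$. It lies in column $i$ and row $j$. For cells $c=(i,j)$ and $c'=(i',j')$, we write $c\leq c'$ if $i\leq i'$ and $j\leq j'$, and $c\ll c'$ if $i<i'$ and $j<j'$. A \emph{Ferrers shape} $F$ is a finite set of cells with positive coordinates that is closed downward under $\leq$. Its \emph{border} is the path of right and down steps that runs along its boundary from the top left corner to the bottom right corner. A superscript $t$ denotes the transposition $(i,j)\mapsto(j,i)$.

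A \emph{placement} on $F$ is a set of cells of $F$, called points, with at most one in each row and column. It \emph{contains} a pattern if some rectangle $[a]\times[b]\subseteq F$ contains points forming that pattern. We identify $\pi\in S_n$ with the placement $\{(i,\pi_i)\}$ on $[n]\times[n]$.

Given a placement, label each lattice point $(a,b)$ of the border with the Robinson--Schensted shape of the permutation formed by the points in $[a]\times[b]$. Fomin's growth diagrams give the following result; see \cite[Section 2]{Kra}.

\begin{thm}\label{fomin}
Mark some columns and some rows of $F$. The labeling is a bijection from the placements occupying exactly the marked columns and rows onto the sequences of partitions along the border with the following properties. The sequence starts and ends with $\emptyset$, a right step over a marked column adds one box, a down step beside a marked row removes one box, and the other steps change nothing.
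\end{thm}

An entry $j$ of a standard skew tableau is a descent if $j+1$ lies in a row of larger index. Conjugating the tableau complements its descent set. We use three standard properties of the Robinson--Schensted correspondence \cite[Sections 7.13 and 7.23]{EC2}.

\begin{itemize}
\item[(G1)] A placement contains $I_l$ (respectively $J_l$) if and only if some label has at least $l$ columns (respectively rows).
\item[(G2)] The labels on a maximal horizontal segment of the border, read from left to right, define a standard skew tableau. Its entries correspond to the points below that segment, and $j$ is a descent if and only if the $j$-th of these points is higher than the next one. Indeed, this tableau is the final part of a recording tableau.
\item[(G3)] Transposing the shape and the placement reverses the sequence of labels. Hence the transpose of (G2) holds for vertical segments, read upward.
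\end{itemize}

A \emph{filling} $X$ of a set of cells assigns a nonnegative integer $X(c)$ to each cell $c$. A \emph{chain} of length $l$ in $X$ is a sequence $(i_1,j_1),\ldots,(i_l,j_l)$ in which each cell $c$ occurs at most $X(c)$ times. It is a \emph{weak NE-chain} if $i_1\leq\cdots\leq i_l$ and $j_1\leq\cdots\leq j_l$. It is a \emph{weak SE-chain} if $i_1\leq\cdots\leq i_l$ and $j_1\geq\cdots\geq j_l$. \emph{Strict} NE-chains and SE-chains are defined by making all these inequalities strict. A chain is \emph{enclosed} if the smallest rectangle containing it lies in the shape.

Let $X$ be a filling of a Ferrers shape $F$ with column sums $x_i$ and row sums $y_j$. Form a shape $\widehat F$ by replacing column $i$ with a strip of $x_i$ equal columns and row $j$ with a strip of $y_j$ equal rows. Each cell $c$ of $F$ becomes a rectangular \emph{block}, which we also call $c$.

Among the placements on $\widehat F$ with $X(c)$ points in each block $c$, exactly one is increasing in every column strip and every row strip. To obtain it, allot the columns of strip $i$ from left to right to the blocks $(i,1),(i,2),\ldots$, allot the rows of strip $j$ from bottom to top to the blocks $(1,j),(2,j),\ldots$, and arrange the points of each block increasingly. We call this placement $X^+$. Reversing all these orders gives the unique such placement $X^-$ that is decreasing in every strip.

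For points $u$ and $u'$ in blocks $c$ and $c'$, the construction gives
\begin{align}
\text{in }X^+,\text{ if }c\neq c':\quad &u\ll u'\iff c\leq c',\label{plus}\\
\text{in }X^-:\quad &u\ll u'\iff c\ll c'.\label{minus}
\end{align}
Thus the increasing and decreasing sequences of $X^+$ project onto the weak NE-chains and the strict SE-chains of $X$, respectively. The increasing and decreasing sequences of $X^-$ project onto the strict NE-chains and the weak SE-chains.

The next lemma is due to Krattenthaler \cite[Section 4]{Kra}. We include a proof of the form we use.

\begin{lem}\label{theta}
Let $F$ be a Ferrers shape, or a Ferrers shape rotated by $180^\circ$. There is a bijection $\Theta_F$ from the set of fillings of $F$ to itself that preserves all row and column sums and has the following properties for every $l\geq1$.
\begin{itemize}
\item[\rm(a)] $X$ has a weak NE-chain of length $l$ if and only if $\Theta_F(X)$ has an enclosed weak SE-chain of length $l$.
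\item[\rm(b)] $X$ has an enclosed strict SE-chain of length $l$ if and only if $\Theta_F(X)$ has a strict NE-chain of length $l$.
\item[\rm(c)] $\Theta_{F^t}(X^t)=\Theta_F(X)^t$.
\end{itemize}
\end{lem}

\pf Rotation preserves each type of chain and commutes with transposition, so we may assume that $F$ is a Ferrers shape. Fix the row and column sums. By Theorem \ref{fomin}, conjugating every label defines an involution $R\mapsto R^*$ on the placements that occupy all rows and columns of $\widehat F$.

The columns of a strip end on a single segment of the border, and so do the rows of a strip. By (G2) and (G3), $R$ is increasing in every strip if and only if $R^*$ is decreasing in every strip. Hence the equation
\[
\Theta_F(X)^-=(X^+)^*
\]
defines a bijection $\Theta_F$. By (G1), $X^+$ contains $I_l$ if and only if $\Theta_F(X)^-$ contains $J_l$. Since NE-chains are always enclosed, this is (a). Interchanging $I_l$ and $J_l$ gives (b), and (G3) gives (c). \qed

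The second lemma is the device of Babson and West \cite{BW} and of Backelin, West and Xin \cite{BWX}.

\begin{lem}\label{freeze}
Let $\mathcal W$ be a family of nonempty subsets of $[r]\times[s]$, and let $M$ be a filling of this rectangle. Call $W\in\mathcal W$ a witness for a cell $c$ if $M$ is positive on $W$ and $c\ll w$ for all $w\in W$. The cells having a witness form a Ferrers shape $G(M)$. If a filling $M'$ agrees with $M$ outside $G(M)$, then $G(M')=G(M)$.
\end{lem}

\pf The set $G(M)$ is closed downward by its definition. For $c\in G(M)$, choose a witness $W$ whose leftmost column is as far right as possible. No cell of $W$ lies in $G(M)$, because a witness for such a cell would be a witness for $c$ lying further right. So $W$ is also a witness for $c$ in $M'$.

Conversely, let $W$ be a witness for $c$ in $M'$. If $W$ meets $G(M)$, then $c\in G(M)$ by downward closure. Otherwise $W$ is a witness for $c$ in $M$. \qed

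\section{Proof of the conjecture on $I_k\oplus J_{m+1}$ and $I_{k+1}\ominus J_m$}\label{sec:des}

In this section we establish (\ref{new0}), together with its analogue for involutions.

\begin{thm}\label{main}
For $k,m,n\geq1$ and $D,E\subseteq[n-1]$, we have
\[
d_n(I_k\oplus J_{m+1};D,E)=d_n(J_{k+1}\oplus I_m;\overline D,\overline E).
\]
Moreover, the involutions in $S_n(I_k\oplus J_{m+1})$ with descent set $D$ are equinumerous with the involutions in $S_n(J_{k+1}\oplus I_m)$ with descent set $\overline D$.
\end{thm}

Cut $[n]$ after each element of $D$, and let $\alpha_1,\ldots,\alpha_r$ be the lengths of the resulting intervals. Define $\beta_1,\ldots,\beta_s$ from $E$ in the same way. Let $\mathcal M$ be the set of fillings of $[r]\times[s]$ with column sums $\alpha_i$ and row sums $\beta_j$. The maps $M\mapsto M^+$ and $M\mapsto M^-$ are bijections from $\mathcal M$ onto the sets
\begin{gather}
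\{\pi\in S_n\,|\,\Des(\pi)\subseteq D,\ \Des(\pi^{-1})\subseteq E\},\label{setplus}\\
\{\pi\in S_n\,|\,\Des(\pi)\supseteq\overline D,\ \Des(\pi^{-1})\supseteq\overline E\},\label{setminus}
\end{gather}
respectively. For example, let $n=5$, $D=\{3\}$ and $E=\{2\}$. If $M(1,2)=2$ and $M(1,1)=M(2,1)=M(2,2)=1$, then $M^+=13425$ and $M^-=54231$.

Define a \emph{$(k,m)$-chain} in $M$ to be a chain of the form
\[
c_1\leq c_2\leq\cdots\leq c_{k+1}\ll c_{k+2}\ll\cdots\ll c_{k+m+1}.
\]
We shall compare both patterns with these chains. For $m=1$, a related intermediate object appears in \cite{YGZ}, namely an increasing subsequence whose last two entries lie in different ascending runs.

We first split a filling into two parts. As in West's bijection \cite{West}, the \emph{rank} of a point of a permutation is the length of a longest increasing subsequence ending at it. The points of such a subsequence have ranks $1,2,3,\ldots$ in order. Call a point of $M^+$ \emph{low} if its rank is at most $k$, and \emph{high} otherwise. Since the points of a block increase, its low points precede its high points. Let $L(c)$ and $X(c)$ be the numbers of low and high points in the block $c$, so that $M=L+X$.

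For any filling $L$ of $[r]\times[s]$, put
\[
U(L)=\{c\in[r]\times[s]\,|\,L\text{ has a weak NE-chain }c_1,\ldots,c_k\text{ with }c_k\leq c\}.
\]
This set is closed upward in the rectangle, so it is a rotated Ferrers shape. In the example above with $k=2$, the high entries are $4$ and $5$, and $U(L)=\{(1,2),(2,1),(2,2)\}$. The block $(1,2)$ holds one low point and one high point.

\begin{lem}\label{split}
The map $M\mapsto(L,X)$ is a bijection from the fillings of $[r]\times[s]$ onto the pairs in which $L$ is a filling of $[r]\times[s]$ with no weak NE-chain of length $k+1$, and $X$ is an arbitrary filling of $U(L)$.
\end{lem}

\pf Let $(L,X)$ come from $M$. A weak NE-chain of length $k+1$ in $L$ would give an increasing sequence of $k+1$ low points, which is impossible. Every high point lies northeast of an increasing sequence of $k$ low points, so $X$ vanishes outside $U(L)$. The map is injective because $M=L+X$.

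Now let $(L,X)$ be any pair as in the statement, and put $M=L+X$. In each block $c$ of $M^+$, color the first $L(c)$ points blue and the remaining $X(c)$ points red. We must show that the red points are high and the blue points are low.

By (\ref{plus}) and the definition of $U(L)$, every red point lies northeast of an increasing sequence of $k$ blue points. So it is high.

Suppose that $u\ll u'$, where $u$ is a red point in a block $c$ and $u'$ is a blue point in a block $c'$. Then $c\leq c'$, and $c\neq c'$ by the coloring rule. Since $c\in U(L)$, the filling $L$ has a weak NE-chain $c_1,\ldots,c_k$ with $c_k\leq c$. This chain does not use $c'$, and $L(c')\geq1$. Appending $c'$ gives a weak NE-chain of length $k+1$ in $L$, a contradiction. Hence an increasing sequence ending at a blue point is entirely blue. It projects to a weak NE-chain of $L$, so it has length at most $k$. Thus the blue points are low. \qed

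\begin{thm}\label{first}
There is a bijection $\varphi\colon\mathcal M\to\mathcal M$ such that $M^+$ contains $I_k\oplus J_{m+1}$ if and only if $\varphi(M)$ has a $(k,m)$-chain.
\end{thm}

\pf Write $M=L+X$ as above, and regard $X$ as a filling of $U=U(L)$. We make two claims.
\begin{itemize}
\item[(i)] $M^+$ contains $I_k\oplus J_{m+1}$ if and only if $X$ has an enclosed strict SE-chain of length $m+1$.
\item[(ii)] $M$ has a $(k,m)$-chain if and only if $X$ has a strict NE-chain of length $m+1$.
\end{itemize}

For (i), take an occurrence of $I_k\oplus J_{m+1}$ in $M^+$. Its $k$-th point $u$ has rank at least $k$. Replace the first $k$ points of the occurrence by the first $k$ points of a longest increasing subsequence ending at $u$. The result is again an occurrence, whose first $k$ points are low and whose last $m+1$ points are high. The low points project to a weak NE-chain $c_1,\ldots,c_k$ of $L$. The high points project to a strict SE-chain $(i_1,j_1),\ldots,(i_{m+1},j_{m+1})$ of $X$. Since $c_k\leq(i_a,j_a)$ for every $a$, we have $c_k\leq(i_1,j_{m+1})$. Therefore $(i_1,j_{m+1})\in U$, which means that the SE-chain is enclosed.

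Conversely, given such an enclosed chain, choose a high point in each of its blocks. These points decrease. Since $(i_1,j_{m+1})\in U$, there is an increasing sequence of $k$ low points in blocks $c\leq(i_1,j_{m+1})$. Each of them lies southwest of each chosen high point. For points in different blocks this follows from (\ref{plus}), and within a block the low points come first. This proves (i).

For (ii), a $(k,m)$-chain of $M$ is the projection of an increasing sequence of $k+m+1$ points of $M^+$. The last $m+1$ of these points are high, so their blocks form a strict NE-chain of $X$. Conversely, let $c_{k+1}\ll\cdots\ll c_{k+m+1}$ be a chain of $X$. Since $c_{k+1}\in U$, there is a weak NE-chain $c_1,\ldots,c_k$ of $L$ with $c_k\leq c_{k+1}$. The concatenation uses each cell $c$ at most $L(c)+X(c)$ times, so it is a $(k,m)$-chain of $M$. This proves (ii).

Now define $\varphi(M)=L+\Theta_U(X)$. This filling lies in $\mathcal M$, and by Lemma \ref{split} its low and high parts are $L$ and $\Theta_U(X)$. Hence $\varphi$ is a bijection. The theorem follows from (i) applied to $M$, Lemma \ref{theta}(b), and (ii) applied to $\varphi(M)$. \qed

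\begin{thm}\label{second}
There is a bijection $\psi\colon\mathcal M\to\mathcal M$ such that $M$ has a $(k,m)$-chain if and only if $\psi(M)^-$ contains $J_{k+1}\oplus I_m$.
\end{thm}

\pf Apply Lemma \ref{freeze} to the family of all sets of $m$ cells $w_1\ll\cdots\ll w_m$. Let $G=G(M)$, and let $Y$ be the restriction of $M$ to $G$. Again there are two claims.
\begin{itemize}
\item[(iii)] $M$ has a $(k,m)$-chain if and only if $Y$ has a weak NE-chain of length $k+1$.
\item[(iv)] $M^-$ contains $J_{k+1}\oplus I_m$ if and only if $Y$ has an enclosed weak SE-chain of length $k+1$.
\end{itemize}

A weak NE-chain $c_1,\ldots,c_{k+1}$ of $M$ extends to a $(k,m)$-chain exactly when $c_{k+1}\in G$, and in that case all of $c_1,\ldots,c_{k+1}$ lie in $G$. This proves (iii).

By (\ref{minus}), $M^-$ contains $J_{k+1}\oplus I_m$ exactly when $M$ has a weak SE-chain $(i_1,j_1),\ldots,(i_{k+1},j_{k+1})$ and a strict NE-chain $w_1,\ldots,w_m$ such that $(i_a,j_a)\ll w_1$ for every $a$. The last condition is equivalent to $(i_{k+1},j_1)\ll w_1$. So, for a given SE-chain, a suitable NE-chain exists if and only if $(i_{k+1},j_1)\in G$. This proves (iv).

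Let $\psi(M)$ be obtained from $M$ by replacing $Y$ with $\Theta_G(Y)$. Lemma \ref{freeze} gives $G(\psi(M))=G$, so $\psi$ is a bijection of $\mathcal M$. The theorem follows from (iii) applied to $M$, Lemma \ref{theta}(a), and (iv) applied to $\psi(M)$. \qed

\noindent{\it Proof of Theorem \ref{main}.} By Theorems \ref{first} and \ref{second}, the map $M^+\mapsto\psi(\varphi(M))^-$ is a bijection from the permutations in (\ref{setplus}) avoiding $I_k\oplus J_{m+1}$ onto the permutations in (\ref{setminus}) avoiding $J_{k+1}\oplus I_m$. Hence
\[
\sum_{D'\subseteq D,\ E'\subseteq E}d_n(I_k\oplus J_{m+1};D',E')
=\sum_{D'\subseteq D,\ E'\subseteq E}d_n(J_{k+1}\oplus I_m;\overline{D'},\overline{E'}).
\]
This holds for all $D$ and $E$, so inclusion-exclusion gives the first assertion.

Now let $D=E$. Transposition acts on $\mathcal M$, and $(M^t)^{\pm}$ is the inverse of $M^{\pm}$. Thus $M^{\pm}$ is an involution if and only if $M=M^t$. Transposing a permutation preserves the ranks of its points, so transposing $M$ transposes $L$, $X$ and $U$. It also transposes $G$ and $Y$. By Lemma \ref{theta}(c), both $\varphi$ and $\psi$ commute with transposition, and so they restrict to bijections of the symmetric fillings. Inclusion-exclusion over $D$ gives the second assertion. \qed

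Theorem \ref{main} determines all coincidences of descent set distributions in a family of patterns that includes $1234$, $1243$, $2143$ and $4312$.

\begin{cor}\label{class}
For $k,m,n\geq1$, the descent set is equidistributed over $S_n(I_k\oplus J_{m+1})$ and $S_n(I_{k+1}\ominus J_m)$. In particular, Conjecture \ref{conj} holds.

More generally, let $\sigma$ and $\sigma'$ have the same length, each being a pattern $J_a\oplus I_b\oplus J_c$ with $a,c\geq1$ and $b\geq0$, or the complement of such a pattern. Then the descent set is equidistributed over $S_n(\sigma)$ and $S_n(\sigma')$ for all $n$ if and only if $\Des(\sigma)=\Des(\sigma')$.
\end{cor}

\pf For the first statement, sum Theorem \ref{main} over $E$ and use $\Des(\pi^c)=\overline{\Des(\pi)}$.

In the second statement, necessity follows by taking $n$ to be the length of $\sigma$. For sufficiency, record ascents by $\mathsf u$ and descents by $\mathsf d$. The pattern $J_a\oplus I_b\oplus J_c$ gives the word $\mathsf d^{a-1}\mathsf u^{b+1}\mathsf d^{c-1}$, which determines $a,b,c$. Its complement gives $\mathsf u^{a-1}\mathsf d^{b+1}\mathsf u^{c-1}$. The only words of both forms are $\mathsf u^k\mathsf d^m$ and $\mathsf d^k\mathsf u^m$ with $k,m\geq1$. These correspond to the pair in the first statement and to its complement. \qed

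\section{Peak sets for $S_n(I_k\oplus\tau)$ and $S_n(J_k\ominus I_{m+1})$}\label{sec:peak}

We now turn to (\ref{new1}) and (\ref{new2}). The first is contained in the following theorem, whose statement about descents will be used in Section \ref{sec:da}.

\begin{thm}\label{peak1}
Let $k,n\geq1$, and let $\tau$ be a pattern of length $l\geq1$. There is a bijection from $S_n(I_k\oplus\tau)$ to $S_n(J_k\oplus\tau)$ that preserves $\Pk(\pi)$ and $\Pk(\pi^{-1})$. It also preserves the descents $i\geq n-l$ of $\pi$ and of $\pi^{-1}$.
\end{thm}

\begin{thm}\label{peak2}
For $k,m,n\geq1$, the pair $(\Pk(\pi),\Val(\pi^{-1}))$ is equidistributed over $S_n(J_k\ominus I_{m+1})$ and $S_n(I_{k+m+1})$.
\end{thm}

In a standard skew tableau with $N$ entries, an entry $j$ with $1<j<N$ is a peak if $j$ is a descent and $j-1$ is not. It is a valley if $j-1$ is a descent and $j$ is not. Zhou and Yan \cite{ZY} proved that the peak set and the valley set are equidistributed over the standard tableaux of any skew shape $\lambda/\mu$; see also Aliniaeifard and Li \cite{AL}. Conjugation interchanges peaks and valleys. So for each $\lambda/\mu$ we may fix a bijection $\gamma$, preserving the peak set, from the standard tableaux of shape $\lambda/\mu$ to those of the conjugate shape $\lambda'/\mu'$.

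A \emph{column peak} of a placement on $F$ is an index $i$ such that the columns $i-1,i,i+1$ are occupied and have equal height in $F$, and the middle point is the highest of the three. The \emph{row peaks} are the column peaks of the transposed placement.

\begin{lem}\label{shapepeak}
For every Ferrers shape $F$, there is a bijection from the $I_k$-avoiding placements on $F$ to the $J_k$-avoiding placements on $F$ that preserves the occupied rows and columns, the column peaks and the row peaks.
\end{lem}

\pf Fix the occupied rows and columns, and cut the border into maximal horizontal and vertical segments. By Theorem \ref{fomin}, a placement amounts to the labels at the endpoints of the segments together with one standard skew tableau for each segment. Conjugate the endpoint labels and apply $\gamma$ to each tableau. This is a bijection on placements.

The labels are monotone along each segment, so in (G1) it is enough to inspect the endpoints. Hence a placement avoids $I_k$ if and only if its image avoids $J_k$. Three adjacent occupied columns of equal height correspond to three consecutive entries of one tableau, so column peaks are preserved by (G2). Row peaks are preserved by (G3). \qed

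\noindent{\it Proof of Theorem \ref{peak1}.} Regard $\pi\in S_n$ as a $0$-$1$ filling, and apply Lemma \ref{freeze} to the family of all sets of cells forming the pattern $\tau$. Let $G=G(\pi)$, and let $R$ be the set of points of $\pi$ in $G$. By the definition of $G$, the permutation $\pi$ contains $\sigma\oplus\tau$ if and only if the placement $R$ on $G$ contains $\sigma$.

For $\pi\in S_n(I_k\oplus\tau)$, replace $R$ by its image under Lemma \ref{shapepeak}. This does not change $G$, by Lemma \ref{freeze}, so we obtain a bijection onto $S_n(J_k\oplus\tau)$.

It remains to follow the statistics. Let $h_i$ be the height of column $i$ in $G$, and call the position $i$ \emph{inner} if $\pi_i\leq h_i$. The bijection fixes the set of inner positions and the entries at all other positions. We need two facts, which go back to \cite[Section 3]{GJ}.
\begin{itemize}
\item[(1)] If $i+1$ is inner, then $h_i=h_{i+1}$.
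\item[(2)] If exactly one of $i$ and $i+1$ is inner, then it carries the smaller entry.
\end{itemize}
For (1), we have $\pi_{i+1}\leq h_{i+1}\leq h_i$. So a witness for $(i,h_i)$ cannot use column $i+1$, and it is also a witness for $(i+1,h_i)$. For (2), if only $i+1$ is inner, then $\pi_{i+1}\leq h_i<\pi_i$. If $i$ is inner and $\pi_{i+1}<\pi_i$, then a witness for $(i,\pi_i)$ is a witness for $(i+1,\pi_{i+1})$, so $i+1$ is inner as well.

By (2), the relative order of $\pi_i$ and $\pi_{i+1}$ is preserved unless both positions are inner. No position greater than $n-l$ is inner, so the descents $i\geq n-l$ are preserved. Likewise, a position that is not inner is a peak before the map if and only if it is a peak afterwards.

An inner position $i$ satisfies $i<n$. By (2), it can be a peak only when $i\geq2$ and both its neighbors are inner. In that case $h_{i-1}=h_i=h_{i+1}$ by (1), so $i$ is a peak of $\pi$ if and only if it is a column peak of $R$. Hence $\Pk(\pi)$ is preserved.

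Finally, $G^t$ and $R^t$ are the shape and the placement associated with $\pi^{-1}$ and $\tau^{-1}$. Since the row peaks of $R$ are preserved, the same argument applies to $\pi^{-1}$. \qed

\noindent{\it Proof of Theorem \ref{peak2}.} Write $a-E=\{a-e\,|\,e\in E\}$. It follows from the definitions that for $w,w'\in S_n$,
\begin{equation}\label{mirror}
\Des(w')=n-\Des(w)\quad\Longrightarrow\quad\Pk(w')=(n+1)-\Val(w).
\end{equation}
Complementation changes the pair $(\Des(\pi),\Des(\pi^{-1}))$ from $(D,E)$ to $(\overline D,n-\overline E)$. Since $(J_k\ominus I_{m+1})^c=I_k\oplus J_{m+1}$, Theorem \ref{main} gives
\begin{equation}\label{step1}
d_n(J_k\ominus I_{m+1};D,E)=d_n(J_{k+1}\oplus I_m;D,n-E).
\end{equation}
Under the Robinson--Schensted correspondence, $\Des(\pi)$ and $\Des(\pi^{-1})$ are the descent sets of the recording and insertion tableaux, and avoidance of $I_{k+m+1}$ depends only on the shape. Sch\"utzenberger's evacuation is a shape preserving involution on standard tableaux that changes the descent set from $E$ to $n-E$; see \cite[Chapter 7, Appendix 1]{EC2}. Applying it to the insertion tableau gives
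\begin{equation}\label{step2}
d_n(I_{k+m+1};D,E)=d_n(I_{k+m+1};D,n-E).
\end{equation}
Put $Q'=(n+1)-Q$. In view of (\ref{mirror}), we may use (\ref{step1}), Theorem \ref{peak1} and (\ref{step2}) in turn to get
\begin{align*}
v_n(J_k\ominus I_{m+1};P,Q)&=p_n(J_{k+1}\oplus I_m;P,Q')\\
&=p_n(I_{k+m+1};P,Q')=v_n(I_{k+m+1};P,Q),
\end{align*}
which is the assertion. \qed

Relation (\ref{old1}) cannot be refined by the whole descent set of the inverse. The alternating permutations of length $5$ containing $1243$ are $13254$, $14253$, $15243$ and $23154$. Those containing $2143$ are $13254$, $23154$, $24153$ and $25143$. Of all these, only $14253$ has an inverse with a single descent.

\section{Doubly alternating permutations}\label{sec:da}

In this section we specialize the preceding results to doubly alternating permutations and prove (\ref{new3}). The case $k=2$ of part (a) below is Ouchterlony's theorem \cite{Ouch}.

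\begin{thm}\label{da1}
Let $k,m,n\geq1$.
\begin{itemize}
\item[\rm(a)] For every nonempty $\tau$, we have $|DA_n(I_k\oplus\tau)|=|DA_n(J_k\oplus\tau)|$.
\item[\rm(b)] If $\sigma$ is one of $J_{k+1}\oplus I_m$, $J_k\ominus I_{m+1}$, $I_m\oplus J_{k+1}$ and $I_{m+1}\ominus J_k$, then $|DA_{2n}(\sigma)|=|DA_{2n}(I_{k+m+1})|$.
\item[\rm(c)] We have $|DA_{2n+1}(I_k\oplus J_{m+1})|=|DA_{2n+1}(I_m\oplus J_{k+1})|$.
\end{itemize}
\end{thm}

\pf Part (a) is a special case of Theorem \ref{peak1}, and it covers the first pattern in (b). A permutation of length $2n$ is alternating exactly when its valley set is $\{1,3,\ldots,2n-1\}$, so Theorem \ref{peak2} covers the second pattern. The last two patterns are the reverse complements of the first two, and the reverse complement preserves doubly alternating permutations of even length.

For (c), apply Theorem \ref{main} in length $2n+1$ with $D=E=\{2,4,\ldots,2n\}$. Then take reverse complements. This changes both descent sets from $\overline D$ back to $D$, and changes $J_{k+1}\oplus I_m$ to $I_m\oplus J_{k+1}$. \qed

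For patterns of length four, the odd and even cases lead to the same numbers.

\begin{thm}\label{da2}
For $n\geq1$, we have $|DA_{2n+1}(1243)|=|S_n(1234)|$.
\end{thm}

\pf For $n=1$ both sides equal $1$, so let $n\geq2$ and $N=2n+1$. Take $\pi\in DA_N(1243)$. Since $\pi^{-1}$ ends with a descent, $N$ precedes $N-1$ in $\pi$. As in \cite[Section 3]{CCZ}, this forces $\pi_2=N$, for otherwise $\pi_1,\pi_2,N,N-1$ would form the pattern $1243$. Since $1243$ is its own inverse, the same argument applied to $\pi^{-1}$ gives $\pi_N=2$.

Now let $\pi\in S_N$ be any permutation containing the points $(2,N)$ and $(N,2)$, and let $w\in S_{2n-1}$ be the pattern formed by its other points. Neither of the two points can belong to an occurrence of $1243$, so $\pi$ avoids $1243$ if and only if $w$ does. Moreover, $\pi$ is alternating if and only if $w_2\cdots w_{2n-1}$ is alternating. Indeed, $\pi_1<\pi_2>\pi_3$ always holds, and $\pi_{2n}>\pi_{2n-1}$ implies $\pi_{2n}>2$. The same applies to the inverses.

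Passing to $z=w^{rc}$, we find that $|DA_N(1243)|=|B_n(2134)|$, where $B_n(\sigma)$ is the set of $z\in S_{2n-1}(\sigma)$ such that the first $2n-2$ entries of $z$ and of $z^{-1}$ are alternating. The first $2n-2$ entries of $z$ are alternating exactly when $2,4,\ldots,2n-4$ are peaks and $2n-3$ is not a descent. So Theorem \ref{peak1}, with $k=2$ and $\tau=12$, gives $|B_n(2134)|=|B_n(1234)|$.

A $1234$-avoiding permutation has no three consecutive ascents. Hence $B_n(1234)$ consists of all $z\in S_{2n-1}(1234)$ for which $1,3,\ldots,2n-3$ are ascents of both $z$ and $z^{-1}$. By the Robinson--Schensted correspondence,
\[
|B_n(1234)|=\sum_{\lambda_1\leq3}K_{\lambda,(2^{n-1},1)}^2,
\qquad
|S_n(1234)|=\sum_{\lambda_1\leq3}K_{\lambda,(1^n)}^2,
\]
where $K_{\lambda,\mu}$ is the Kostka number. It equals the coefficient of the Schur function $s_{\lambda'}$ in the product $e_\mu$ of elementary symmetric functions.

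Evaluate these functions at the eigenvalues of a $3\times3$ unitary matrix. The $s_{\lambda'}$ with $\lambda_1\leq3$ become distinct irreducible characters of the unitary group, and the others vanish. By orthonormality of characters with respect to Haar measure, the two sums are
\[
\int|e_2|^{2n-2}|e_1|^2\qquad\text{and}\qquad\int|e_1|^{2n}.
\]
(The second expression is the formula of Rains \cite{Rains}.) For three numbers of modulus one, $e_2$ is $e_3$ times the complex conjugate of $e_1$. Thus $|e_2|=|e_1|$, and the two integrals are equal. \qed

Relation (\ref{new3}) now follows from Theorem \ref{da2}, parts (b) and (c) of Theorem \ref{da1} with $k+m=3$, and Ouchterlony's equality $|DA_{2n}(1234)|=|S_n(1234)|$.

\end{document}
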